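\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{Claim}[thm]{Claim}

\newcommand{\bB}{\mathcal{B}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title{Dense hypergraphs without generalized complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_{s,t}^{(r)}$ be the $r$-uniform hypergraph in which each of $s$ vertices is joined to each of $t$ disjoint $(r-1)$-sets. In 2004, extending a problem of Erd\H{o}s on generalized $4$-cycles, Mubayi and Verstra\"ete conjectured that $\ex(n,K_{s,t}^{(3)})=\Theta(n^{3-2/s})$ for all $2\le s\le t$. We disprove this conjecture by a polynomial factor, for every odd $s\ge3$ and all sufficiently large $t$. We also prove that $\ex(n,K_{s,t}^{(r)})\le n^{r-\frac1s-\frac1{2(s-1)}+o(1)}$ for all $s\ge3$ and all odd $r\ge3$.
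\end{abstract}

\section{Introduction}
This paper concerns the hypergraph bipartite Tur\'an problem, which grew out of a question of Erd\H{o}s~\cite{Er77} from 1977.
Let $K_{s,t}^{(r)}$ be the $r$-uniform hypergraph (or $r$-graph) with edges $\{x\}\cup T_j$ for $x\in S$ and $1\le j\le t$, where the sets $S,T_1,\dots,T_t$ are pairwise disjoint, $|S|=s$ and $|T_j|=r-1$.
We write $\ex(n,K_{s,t}^{(r)})$ for the largest number of edges in a $K_{s,t}^{(r)}$-free $r$-graph on $n$ vertices.
For $r=2$ this is the Tur\'an number of a complete bipartite graph, which has order $n^{2-1/s}$ when $t>(s-1)!$; see~\cite{KRS96,ARS99}.

Erd\H{o}s asked how large an $r$-graph can be if no two pairs of disjoint edges have the same union. For $r=3$, this amounts to forbidding the generalized $4$-cycle $K_{2,2}^{(3)}$.
F\"uredi~\cite{Fu84} found the order of magnitude, and his constant was lowered in~\cite{MV04,PV09}.
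The sharp bounds that he conjectured were recently proved by Huang, Ma and Yang~\cite{HMY26} for $r\ge4$ and by Zhang~\cite{Zh26} for $r=3$.

For $r=3$ and $t\ge s\ge3$, even the exponent is unknown.
Mubayi and Verstra\"ete~\cite{MV04}, who introduced the general problem, proved that $\ex(n,K_{s,t}^{(3)})=O(n^{3-1/s})$, and that $\ex(n,K_{s,t}^{(3)})=\Omega(n^{3-2/s})$ for $t>(s-1)!$.
They conjectured that the second exponent is the correct one.

\begin{conjecture}[Mubayi--Verstra\"ete]\label{conj:MV}
For all fixed $2\le s\le t$, we have $\ex(n,K_{s,t}^{(3)})=\Theta(n^{3-2/s})$.
\end{conjecture}

The conjecture holds for $s=2$; see~\cite{MV04,EJM20}.
Xu, Zhang and Ge~\cite{XZG21} proposed the exponent $r-2/s$ in every uniformity.
Brada\v{c}, Gishboliner, Janzer and Sudakov~\cite{BGJS23} proved that $\ex(n,K_{s,t}^{(r)})=O(n^{r-1/(s-1)})$ for all $r\ge3$. They showed that this is tight for even $r\ge4$ and $t>(s-1)!$, which refutes the proposal of~\cite{XZG21} in even uniformity.
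Their construction has no analogue for odd $r$. Indeed, for $s\ge3$ and odd $r$ there is a small $\epsilon=\epsilon(r,s)>0$ such that
\begin{equation}\label{equ:known}
\ex(n,K_{s,t}^{(r)})=O\big(n^{r-\frac1{s-1}-\epsilon}\big).
\end{equation}
This was proved in~\cite{BGJS23} for $r=3$, and by Ma and Yang~\cite{MY24} in general.
Conjecture~\ref{conj:MV} itself remained open for every $s\ge3$.

\medskip

Our main result shows that the conjecture is false.

\begin{thm}\label{thm:lower}
For every odd $s\ge3$, there exist $\epsilon_s>0$ and $t_0$ such that, for all $t\ge t_0$,
\[
\ex(n,K_{s,t}^{(3)})=\Omega\big(n^{3-\frac2s+\epsilon_s}\big).
\]
One may take $\epsilon_s=1/(6s^2\kappa)$, where $\kappa=\binom{2s+2}{s+1}+1$.
\end{thm}

Our second result limits how badly the conjecture can fail, and it holds in every odd uniformity.

\begin{thm}\label{thm:upper}
For every odd $r\ge3$ and all fixed $s\ge3$ and $t\ge 2$,
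\[
\ex(n,K_{s,t}^{(r)})\le n^{r-\frac1s-\frac1{2(s-1)}+o(1)}.
\]
\end{thm}

This exponent lies exactly halfway between $r-\frac1{s-1}$ and $r-\frac2s$.
Thus \eqref{equ:known} holds with any $\epsilon<\frac{s-2}{2s(s-1)}$, a bound which is independent of $r$ and has the best possible order in $s$ (see Section~\ref{sec:remarks}).
For $s=3$ and large fixed $t$, the two theorems give, for large $n$,
\[
n^{\frac73+\frac1{4000}}\le \ex(n,K_{3,t}^{(3)})\le n^{\frac73+\frac1{12}+o(1)}.
\]

\medskip

In Section~\ref{sec:overview}, we fix notation, state two key lemmas and outline the arguments.
Section~\ref{sec:main} deduces both theorems from these lemmas, which are then proved in Sections~\ref{sec:blocks} and~\ref{sec:roots}.
Section~\ref{sec:remarks} discusses what remains open.

\section{Notation, key lemmas, and proof overview}\label{sec:overview}
\paragraph{Notation.}
The integers $r,s,t$ are fixed, and $n\to\infty$. We write $[r]=\{1,\dots,r\}$ and identify a hypergraph with its edge set.
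For a set $S$ of vertices of an $r$-graph $\gG$, the \emph{common neighborhood} $\CN_\gG(S)$ is the family of $(r-1)$-sets that form an edge with every vertex of $S$.
A \emph{cover} of a family is a set meeting all of its members.
Observe that $\gG$ is $K_{s,t}^{(r)}$-free if and only if there is no $s$-set $S$ for which $\CN_\gG(S)$ has $t$ pairwise disjoint members.
If $\gG$ is $r$-partite, then $\CN_\gG(S)$ is empty unless $S$ lies in one part.

\paragraph{Key Lemmas.}
The first lemma provides the algebraic structure on which our construction is built.

\begin{lem}\label{lem:blocks}
Let $s\ge3$ be odd, let $\kappa=\binom{2s+2}{s+1}+1$, and let $q$ be a sufficiently large power of $2$. Put $n=q^{5s\kappa}$ and $R=q^{4\kappa}$.
There exist sets $X,Y$ and an $\F_2$-vector space $Z$ with $|X|\le2n$ and $|Y|=|Z|=n$, subspaces $L_x$ $(x\in X)$ and $M_y$ $(y\in Y)$ of $Z$, and a set $\bB$ of \emph{blocks}, with the following properties.
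Each block $b$ is equipped with a vertex $y_b\in Y$, a nonempty set $X_b\subseteq X$, a subspace $\Pi_b$ of $Z$, and, for each $x\in X_b$, a subspace $K_{b,x}$ of index $q$ in $Z$. Moreover:
\begin{itemize}
\item[(B1).] We have $|\bB|\le n^2/q^{s+1}$, $|X_b|\le R$ for all $b$, and $\sum_b|X_b|\ge n^{2-o(1)}$. If $b\ne b'$ and $y_b=y_{b'}$, then $X_b\cap X_{b'}=\emptyset$.
\item[(B2).] If $x\in X_b$, then $|L_x|=|M_{y_b}|=q$ and $L_x+M_{y_b}\subseteq\Pi_b\cap K_{b,x}$.
\item[(B3).] Any two distinct vertices of $X$ lie together in $X_b$ for at most $R$ blocks $b$, and any three for at most one block.
\item[(B4).] Every nonzero vector of $Z$ lies in $\Pi_b$ for at most $nR$ blocks $b$.
\item[(B5).] For every $2$-dimensional subspace $U$ of $Z$, there exist $x_U\in X$, $y_U\in Y$ and a set $\bB_U$ of at most $R$ blocks such that, whenever $b\notin\bB_U$, $x\in X_b$ and $U\subseteq\Pi_b\cap K_{b,x}$, we have $x=x_U$ or $y_b=y_U$.
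\end{itemize}
\end{lem}

The second lemma extracts a system of linear inequalities from an arbitrary $K_{s,t}^{(r)}$-free $r$-graph.

\begin{lem}\label{lem:roots}
Fix $r,s\ge3$, $t\ge2$ and $\alpha\in(0,1)$. Let $\gG$ be a $K_{s,t}^{(r)}$-free $r$-partite $r$-graph with parts of size $n$ and at least $n^{r-\alpha}$ edges.
Then there exist a map $f:[r]\to[r]$ without fixed points and real numbers $D(I)$ $(I\subseteq[r])$ and $\lambda_i$ $(i\in[r])$ such that the following inequalities hold up to additive errors $o(1)$.
\begin{itemize}
\item[(D1).] $0\le D(I)\le D(J)\le\alpha$ whenever $I\subseteq J$.
\item[(D2).] $0\le\lambda_i\le(s-1)\alpha-1+D(\{i,f(i)\})-(s-1)D([r]\setminus\{i\})$ for every $i$.
\item[(D3).] If $j=f(i)$ and $f(j)\ne i$, then $\lambda_i+\lambda_j\ge1-\alpha$ or $2\lambda_i\ge1-\alpha+D(\{i,j\})$.
\end{itemize}
\end{lem}

\paragraph{Proof Overview.}
Consider a tripartite $3$-graph with parts $X,Y,Z$ of size about $n$. Once its density is well above $n^{-2/s}$, the average $s$-set in each part has a large common neighborhood. To avoid $K_{s,t}^{(3)}$, these common neighborhoods must be unions of a few large stars, and this must be arranged for all three parts at once.

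We use a random $3$-graph whose edges are strongly correlated. The link of $x$ is invariant under translating $z$ by $L_x$, and the link of $y$ is invariant under translating $z$ by $M_y$. This groups the common neighbors of $s$-sets in $Y$ and in $X$ into stars. The vertices of a block $X_b$ share most of their random choices, which has the same effect for $s$-sets in $Z$. Using linearity to make unwanted configurations cluster is in the spirit of the work of Conlon, Pohoata and Zakharov~\cite{CPZ21} on the box problem.

The difficulty is that these devices interfere with each other. An $s$-set inside a coset of $L_x$ behaves like a single vertex in every block through $x$. Its common neighborhood contains a large star centered at $x$, and replacing $x$ by other vertices of these blocks would turn the star into a large matching. Property (B5) forbids this replacement. It comes from a norm form, which has just one zero in a projective space of large dimension. (Norm forms were used for Tur\'an problems, in a different way, in~\cite{KRS96,ARS99}.) The parity of $s$ matters because a partition of an $s$-set into pairs and singletons has at least $(s+1)/2$ classes when $s$ is odd.

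For Lemma~\ref{lem:roots}, we start from the framework of~\cite{BGJS23,MY24}. The common neighborhood of each $s$-set has a bounded cover, whose elements are called roots, and $f(i)$ is a part in which many $s$-sets of the $i$-th part are rooted. When $r$ is odd, $f$ has a directed path on three vertices, and one looks for $K_{s,t}^{(r)}$ along this path. We do so by an information-theoretic argument, which does not require the density to be close to $n^{-1/(s-1)}$. It uses conditionally independent copies, a device familiar from the work of Zhang and Yeung~\cite{ZY98}.

\section{From the key lemmas to the main results}\label{sec:main}
In this section, we assume Lemmas~\ref{lem:blocks} and~\ref{lem:roots} and prove the two theorems.

\subsection{The random $3$-graph}\label{subsec:random}
Take the structure given by Lemma~\ref{lem:blocks}, and define $\mu$, $p$ and $T$ by
\[
\mu=q^{-1/10},\qquad p^s=\frac{\mu q^{s+1}}{n^2},\qquad T=50s\kappa(s+5).
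\]
Then $\mu^T=n^{-s-5}$. Since $(s+1)^2\le\kappa$, we have
\[
\log_q\big(nRp^{(s+1)/2}\big)\le4\kappa-5\kappa+\frac{(s+1)^2}{2s}\le-1
\quad\text{and}\quad
\log_q(Rp)\le4\kappa-10\kappa+2\le-1.
\]
As $s-1\ge(s+1)/2$, it follows that
\begin{equation}\label{equ:small}
nRp^{s-1}\le nRp^{(s+1)/2}\le\mu\qquad\text{and}\qquad Rp\le\mu.
\end{equation}

We make the following random choices independently. For each block $b$, declare each coset of $\Pi_b$ to be \emph{open for $b$} with probability $p$. For each block $b$ and each $x\in X_b$, choose a uniformly random coset $C_{b,x}$ of $K_{b,x}$. Let $\hH$ be the tripartite $3$-graph on the disjoint union of $X,Y,Z$ with edge set
\[
\big\{\{x,y_b,z\}:\ b\in\bB,\ x\in X_b,\ z\in C_{b,x},\text{ and } z+\Pi_b\text{ is open for }b\big\}.
\]
By (B1), for each pair $(x,y)$ there is at most one block $b$ with $x\in X_b$ and $y_b=y$. We denote it by $b(x,y)$ when it exists. It follows that
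\begin{equation}\label{equ:edges}
\mathbb E|\hH|=\frac{np}{q}\sum_b|X_b|\ge n^{3-\frac2s-o(1)}q^{\frac9{10s}}=n^{3-\frac2s+\frac{9}{50s^2\kappa}-o(1)}.
\end{equation}

Each event considered below comes with a set of blocks, its \emph{support}, whose random choices determine it. Call a family of events \emph{light} if their probabilities sum to $O(\mu)$, and say that it \emph{fails} if some $T$ of its events with pairwise disjoint supports all occur. Events with pairwise disjoint supports are mutually independent, so
\begin{equation}\label{equ:light}
\text{a light family fails with probability }O(\mu^T)=O(n^{-s-5}).
\end{equation}
We now treat the three parts in turn. All implied constants depend only on $s$.

\begin{Claim}\label{clm:Z}
For each $s$-set $S\subseteq Z$, with probability $1-O(n^{-s-5})$ the graph $\CN_\hH(S)$ has a cover of size at most $T+2s^4$.
\end{Claim}
\begin{proof}
Let $E_b$ be the event, with support $\{b\}$, that $z+\Pi_b$ is open for $b$ for all $z\in S$. Let $S^*$ be the set of nonzero differences of elements of $S$. Let $\mathcal U$ be the set of subspaces spanned by two distinct elements of $S^*$. Over $\F_2$ these subspaces are $2$-dimensional, and $|\mathcal U|\le s^4$. Consider three kinds of blocks.
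\begin{itemize}
\item Blocks with $\Pi_b\cap S^*=\emptyset$. Here $\PP(E_b)=p^s$, and the sum of these probabilities is at most $|\bB|p^s\le\mu$.
\item Blocks with $|\Pi_b\cap S^*|=1$. Each coset of $\Pi_b$ contains at most two elements of $S$. As $s$ is odd, $S$ meets at least $(s+1)/2$ cosets. By (B4), the sum of $\PP(E_b)$ is at most $s^2nRp^{(s+1)/2}$.
\item Blocks in $\bigcup_{U\in\mathcal U}\bB_U$. The sum of $\PP(E_b)$ is at most $s^4Rp$.
\end{itemize}
By \eqref{equ:small}, the events $E_b$ for blocks of these three kinds form a light family. Suppose that it does not fail, so that fewer than $T$ of them occur.

Let $\{x,y\}\in\CN_\hH(S)$ and $b=b(x,y)$. Then $E_b$ occurs and $S^*\subseteq K_{b,x}$. If $b$ is of one of the three kinds, then $y=y_b$ is one of fewer than $T$ vertices. Otherwise some $U\in\mathcal U$ satisfies $U\subseteq\Pi_b\cap K_{b,x}$ and $b\notin\bB_U$, and (B5) gives $x=x_U$ or $y=y_U$.
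\end{proof}

\begin{Claim}\label{clm:X}
For each $s$-set $S\subseteq X$, with probability $1-O(n^{-s-5})$ the graph $\CN_\hH(S)$ has a cover of size at most $T+s^3$.
\end{Claim}
\begin{proof}
Only those $y$ for which $b(x,y)$ exists for all $x\in S$ can appear in $\CN_\hH(S)$. For such $y$, let $E_y$ be the event that it does appear, with support $B(y)=\{b(x,y):x\in S\}$. These supports are pairwise disjoint. Put into the cover every $y$ for which three of the blocks $b(x,y)$ coincide. By (B3), there are at most $s^3$ such vertices.

Consider any other $y$. By (B2), the set of $z$ with $\{y,z\}\in\CN_\hH(S)$ is a union of cosets of $M_y$. So if $|B(y)|=s$, then
\begin{equation}\label{equ:saving}
\PP(E_y)\le\frac nq\Big(\frac pq\Big)^s=\frac\mu n.
\end{equation}
By (B3), at most $s^2R$ vertices $y$ remain. Each has $|B(y)|\ge(s+1)/2$, and hence $\PP(E_y)\le np^{(s+1)/2}$. By \eqref{equ:small}, the events $E_y$ for vertices not yet in the cover form a light family. Unless it fails, adding fewer than $T$ vertices completes the cover.
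\end{proof}

\begin{Claim}\label{clm:Y}
For each $s$-set $S\subseteq Y$, with probability $1-O(n^{-s-4})$ the graph $\CN_\hH(S)$ has a cover of size at most $2s^2T^2$.
\end{Claim}
\begin{proof}
Let $X_S$ be the set of $x$ for which $b(x,y)$ exists for all $y\in S$. For $x\in X_S$, let $E_x$ be the event that $x$ appears in $\CN_\hH(S)$. Its support $B(x)=\{b(x,y):y\in S\}$ consists of $s$ distinct blocks. The set of $z$ with $\{x,z\}\in\CN_\hH(S)$ is a union of cosets of $L_x$, so $\PP(E_x)\le\mu/n$ as in \eqref{equ:saving}. Thus $\{E_x:x\in X_S\}$ is light.

These supports may overlap, so a second step is needed. Let $b$ be one of the at most $2sn$ blocks with $y_b\in S$. For $x\in X_b\cap X_S$, let $E_{b,x}$ be the event that $x$ appears in $\CN_\hH(S\setminus\{y_b\})$, with support $B(x)\setminus\{b\}$. Then $\PP(E_{b,x})\le np^{s-1}$. As $|X_b|\le R$, the family $\{E_{b,x}:x\in X_b\cap X_S\}$ is light by \eqref{equ:small}.

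Suppose that none of these $O(n)$ families fails. Take a maximal collection of occurring events $E_x$ with pairwise disjoint supports. These supports contain fewer than $sT$ blocks in total, and every $x$ appearing in $\CN_\hH(S)$ lies in $X_b$ for one of these blocks $b$. Fix such a $b$, and apply the same reasoning to the events $E_{b,x}$. Every $x\in X_b$ appearing in $\CN_\hH(S)$ then lies in $X_b\cap X_{b'}$ for one of fewer than $sT$ blocks $b'\ne b$. Since $|X_b\cap X_{b'}|\le2$ by (B3), at most $2s^2T^2$ vertices of $X$ appear in $\CN_\hH(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Let $t_0=2s^2T^2+1$. By Claims~\ref{clm:Z}--\ref{clm:Y} and a union bound, with probability $1-O(n^{-4})$ the common neighborhood of every $s$-set has a cover of size less than $t_0$. In that case $\hH$ is $K_{s,t}^{(3)}$-free for all $t\ge t_0$. As $|\hH|\le2n^3$, the other outcomes contribute $o(1)$ to $\mathbb E|\hH|$. Since $9/50>1/6$, it follows from \eqref{equ:edges} that some $K_{s,t}^{(3)}$-free outcome has at least $n^{3-2/s+\epsilon_s}$ edges. It has at most $4n$ vertices. Consecutive admissible values of $n$ differ by the constant factor $2^{5s\kappa}$, so adding isolated vertices gives the theorem for all orders.
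\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Suppose that the theorem is false. Every $r$-graph has an $r$-partite subgraph with a proportion at least $r!/r^r$ of its edges. So, for some fixed positive $\alpha<\frac1s+\frac1{2(s-1)}$, Lemma~\ref{lem:roots} applies for infinitely many $n$. Passing to a subsequence and taking limits, we may assume that (D1)--(D3) hold with no error terms. Write
\[
\gamma=(s-1)\alpha-1,\qquad a_i=D(\{i,f(i)\}),\qquad b_i=D([r]\setminus\{i\}),
\]
so that (D2) reads $0\le\lambda_i\le\gamma+a_i-(s-1)b_i$.

As $r$ is odd and $f$ has no fixed point, $f$ is not an involution. Hence there are distinct $i,j,k$ with $f(i)=j$ and $f(j)=k$. If $f(k)=i$, we rotate the three labels so that $a_k\le a_j$. By (D1), we have $a_j\le b_i$. We also have $a_k\le b_i$: this follows from (D1) if $f(k)\ne i$, and from the choice of labels otherwise. Since $\lambda_k\ge0$ and $a_i\le b_k$, we obtain $(s-1)a_i\le\gamma+a_k\le\gamma+b_i$, and so
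\begin{equation}\label{equ:ab}
a_i-b_i\le\frac{\gamma}{s-1}.
\end{equation}

The first alternative of (D3) gives $1-\alpha\le2\gamma+a_i+a_j-(s-1)b_i$, and the second gives $1-\alpha\le2\gamma+a_i-2(s-1)b_i$. Since $s\ge3$ and $a_j\le b_i$, in both cases
\[
1-\alpha\le2\gamma+a_i-b_i\overset{\eqref{equ:ab}}{\le}2\gamma+\frac\gamma{s-1}=(2s-1)\alpha-2-\frac1{s-1}.
\]
Thus $\alpha\ge\frac{3s-2}{2s(s-1)}=\frac1s+\frac1{2(s-1)}$, a contradiction.
\end{proof}

\section{Constructing the blocks}\label{sec:blocks}
This section proves Lemma~\ref{lem:blocks}. The sets $X_b$ will be large subsets of randomly placed Veronese varieties. We first define the required subspaces in a large vector space over $\F_q$, where their intersections can be described exactly. We then project to $Z$ by a random map which is only $\F_2$-linear, and discard the few blocks that behave badly.

Throughout, put $c=s+1$ and $k=c/2$. Then $k\ge2$ is an integer, $\kappa=\binom{2c}{c}+1$, and $(c+1)^2\le\kappa$. A \emph{point} of an $\F_q$-vector space is a $1$-dimensional subspace, and $[v]$ is the point spanned by $v$. Tensor products are taken over $\F_q$.

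\subsection{The Veronese configuration}
Let $A=\F_q^{c+1}$ and $W=A\otimes A$, so that $W^{\otimes k}=A^{\otimes c}$. Define
\[
\mathcal O=\{[a\otimes a]:a\in A\setminus\{0\}\}\qquad\text{and}\qquad\Sigma=\operatorname{span}_{\F_q}\{a^{\otimes c}:a\in A\}\subseteq W^{\otimes k}.
\]
Part (iv) of the next lemma says that $\mathcal O$ gives a matching vector family in the sense of~\cite{DGY11}.

\begin{lem}\label{lem:veronese}
The following statements hold.
\begin{itemize}
\item[(i)] We have $q^c\le|\mathcal O|\le2q^c$, and any three distinct points of $\mathcal O$ are linearly independent.
\item[(ii)] $\dim_{\F_q}\Sigma\le\kappa-1$.
\item[(iii)] If $w\in W\setminus\{0\}$ and $w^{\otimes k}\in\Sigma$, then $[w]\in\mathcal O$.
\item[(iv)] For each $o\in\mathcal O$, there is an $\F_q$-linear map $\varphi_o:\Sigma\to\F_q$ such that, for $[w]\in\mathcal O$, we have $\varphi_o(w^{\otimes k})=0$ if and only if $[w]=o$.
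\end{itemize}
\end{lem}
\begin{proof}
(i) The map $[a]\mapsto[a\otimes a]$ is injective, so $|\mathcal O|=(q^{c+1}-1)/(q-1)$. Given distinct points $[a_1],[a_2],[a_3]$, choose linear forms $f_2,f_3$ with $f_i(a_i)=0\ne f_i(a_1)$. Then $f_2\otimes f_3$ vanishes at $a_2\otimes a_2$ and $a_3\otimes a_3$, but not at $a_1\otimes a_1$. Independence follows by symmetry.

(ii) Each element of $\Sigma$ is invariant under permutations of the $c$ tensor factors. Its coordinates therefore depend only on a multiset of $c$ indices from $[c+1]$, and there are $\binom{2c}c$ such multisets.

(iii) View $w$ as a matrix. The coordinates of $w^{\otimes k}$ are invariant under permutations of all $2k$ indices. Fix the last $k-2$ pairs of indices at a nonzero entry of $w$. We see that $w_{ij}w_{i'j'}$ is invariant under permutations of $i,j,i',j'$. Hence $w$ is symmetric and all its $2\times2$ minors vanish. So $w=a\otimes a'=a'\otimes a$ for some nonzero $a,a'$, which forces $[a]=[a']$.

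(iv) Let $o=[a_0\otimes a_0]$, and choose an $\F_q$-linear map $\pi:A\to\F_{q^c}$ with kernel $[a_0]$. Let $N(a)$ be the norm of $\pi(a)$, that is, the determinant over $\F_q$ of multiplication by $\pi(a)$ on $\F_{q^c}$. Then $N$ is a homogeneous polynomial of degree $c$ over $\F_q$, and $N(a)=0$ if and only if $a\in[a_0]$. Each monomial of degree $c$ in the coordinates of $a$ is a coordinate of $a^{\otimes c}$. Hence $N(a)=\varphi_o(a^{\otimes c})$ for some linear map $\varphi_o$.
\end{proof}

\subsection{Random embeddings and a random projection}
Let $V=\F_q^{5s\kappa+1}$, and let $X$ be the set of points of $V$, so that $n\le|X|\le2n$. Let $Y$ be a set of size $n$, and let $Z$ be an $\F_2$-vector space of size $n$. Put $\Omega=V^{\otimes k}\oplus\F_q^Y$. For $x=[v]\in X$ let $\widetilde L_x=\F_q\,v^{\otimes k}$, and for $y\in Y$ let $\widetilde M_y$ be the corresponding coordinate axis of $\F_q^Y$. These are distinct $1$-dimensional $\F_q$-subspaces of $\Omega$.

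Let $J=\lfloor n/(q^c\log n)\rfloor$. A \emph{candidate} is a pair $b\in Y\times[J]$, and $y_b$ denotes its first coordinate. For each candidate, choose independently a uniformly random injective $\F_q$-linear map $g_b:W\to V$, and set
\[
V_b=g_b(W),\qquad\ell_b=g_b(\mathcal O)\subseteq X,\qquad P_b=g_b^{\otimes k}(\Sigma),\qquad\widetilde\Pi_b=P_b\oplus\widetilde M_{y_b}.
\]
Then $|\widetilde\Pi_b|\le q^\kappa$, and $\widetilde L_x\subseteq P_b$ for every $x\in\ell_b$. Independently of these maps, choose a uniformly random $\F_2$-linear map $\Phi:\Omega\to Z$, and define
\[
L_x=\Phi(\widetilde L_x),\qquad M_y=\Phi(\widetilde M_y),\qquad\Pi_b=\Phi(\widetilde\Pi_b).
\]

Two candidates can overlap either before the projection or as a result of it. For distinct candidates $b,b'$, define their \emph{contact} by
\[
\con(b,b')=\dim_{\F_q}(V_b\cap V_{b'})+\mathbf 1[y_b=y_{b'}].
\]
For $\F_2$-subspaces $P,P'$ of $\Omega$, define their \emph{excess} by
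\[
\exc(P,P')=\dim_{\F_2}\big(\Phi(P)\cap\Phi(P')\big)-\dim_{\F_2}\Phi(P\cap P').
\]
Finally, put $\rho(b,b')=\con(b,b')+\exc(\widetilde\Pi_b,\widetilde\Pi_{b'})$ and $\theta=q^{2\kappa}/n$.

\begin{Claim}\label{clm:overlap}
Let $b\ne b'$. If $\rho(b,b')=0$, then $\Pi_b\cap\Pi_{b'}=\{0\}$. If $\rho(b,b')=1$ and $\dim_{\F_2}(\Pi_b\cap\Pi_{b'})\ge2$, then $\Pi_b\cap\Pi_{b'}$ equals $M_{y_b}$, or equals $L_x$ for some $x\in\ell_b$.
\end{Claim}
\begin{proof}
We have $\widetilde\Pi_b\cap\widetilde\Pi_{b'}=(P_b\cap P_{b'})\oplus(\widetilde M_{y_b}\cap\widetilde M_{y_{b'}})$. Using a basis of $V$ that contains bases of both $V_b$ and $V_{b'}$, we also see that
\[
P_b\cap P_{b'}\subseteq V_b^{\otimes k}\cap V_{b'}^{\otimes k}=(V_b\cap V_{b'})^{\otimes k}.
\]
So if the contact is $0$, then $\widetilde\Pi_b\cap\widetilde\Pi_{b'}=\{0\}$ and $\dim_{\F_2}(\Pi_b\cap\Pi_{b'})=\rho(b,b')$. This proves the first assertion. It also shows that in the second assertion the contact is $1$ and the excess is $0$, so that $\Pi_b\cap\Pi_{b'}=\Phi(\widetilde\Pi_b\cap\widetilde\Pi_{b'})$.

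If $y_b=y_{b'}$, then $V_b\cap V_{b'}=\{0\}$ and $\widetilde\Pi_b\cap\widetilde\Pi_{b'}=\widetilde M_{y_b}$. Otherwise $V_b\cap V_{b'}$ is a point $x=[g_b(w)]$. The nonzero $\F_q$-space $\widetilde\Pi_b\cap\widetilde\Pi_{b'}=P_b\cap P_{b'}$ is then contained in $\widetilde L_x$, and hence equals it. As $g_b^{\otimes k}$ is injective, we get $w^{\otimes k}\in\Sigma$. Thus $x\in\ell_b$ by Lemma~\ref{lem:veronese}(iii).
\end{proof}

\begin{Claim}\label{clm:excess}
If $P,P'$ are fixed $\F_2$-subspaces of $\Omega$ of size at most $q^\kappa$, then $\PP(\exc(P,P')\ge j)\le\theta^j$ for every $j\ge0$.
\end{Claim}
\begin{proof}
If $v\in P$, $v'\in P'$ and $v+v'\in\ker\Phi$, then $\Phi(v)\in\Phi(P)\cap\Phi(P')$, and its class modulo $\Phi(P\cap P')$ depends only on $v+v'$. This defines a surjective linear map from $\ker\Phi\cap(P+P')$ onto $(\Phi(P)\cap\Phi(P'))/\Phi(P\cap P')$. So if the excess is at least $j$, then $\Phi$ vanishes on $j$ independent vectors of $P+P'$. There are at most $q^{2\kappa j}$ such tuples, and $\Phi$ vanishes on each with probability $n^{-j}$.
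\end{proof}

\begin{Claim}\label{clm:typical}
With probability $1-o(1)$, a fixed candidate $b$ has all of the following properties.
\begin{itemize}
\item[(1)] $\Phi$ is injective on $\widetilde\Pi_b$.
\item[(2)] At least half of the points of $\ell_b$ lie in no set $\ell_{b'}$ with $b'\ne b$ and $y_{b'}=y_b$.
\item[(3)] $\dim_{\F_2}(L_x\cap L_{x'})\le1$ for all $x\in\ell_b$ and $x'\in X\setminus\{x\}$, and $\dim_{\F_2}(M_{y_b}\cap M_y)\le1$ for all $y\ne y_b$.
\item[(4)] At most $nR/2$ candidates $b'\ne b$ have $\rho(b,b')\ge1$, at most $R/2$ have $\rho(b,b')\ge2$, and none has $\rho(b,b')\ge3$.
\end{itemize}
\end{Claim}
\begin{proof}
Condition on $g_b$. Property (1) fails with probability at most $q^\kappa/n$. A given point of $\ell_b$ lies in one of the sets $\ell_{b'}$ in (2) with probability at most $J|\mathcal O|/|X|\le2/\log n$, so (2) follows from Markov's inequality. By Claim~\ref{clm:excess}, property (3) fails with probability $O(q^cn\theta^2)=o(1)$.

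For (4), let $b'\ne b$. If $\dim_{\F_q}(V_b\cap V_{b'})\ge i$, then $g_{b'}$ maps some $i$ independent vectors of $W$ into $V_b$. This has probability at most $|W|^i(|W|/|V|)^i\le\theta^i$, since $|W|\le q^\kappa$. Hence, for $i\ge1$, the expected number of $b'$ with $\con(b,b')\ge i$ is at most $nJ\theta^i+J\theta^{i-1}\le2nJ\theta^i$. The last bound is also valid for $i=0$.

If $\rho(b,b')\ge j$, then for some $0\le i\le j$ the contact is at least $i$ and the excess is at least $j-i$. Since $\Phi$ is independent of the embeddings, Claim~\ref{clm:excess} shows that, for $j\le3$, the expected number of such $b'$ is at most $8nJ\theta^j=o(n^2\theta^j)$. Now $n^2\theta\le nR$, $n^2\theta^2=R$ and $n^2\theta^3\le1$, so (4) follows from Markov's inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocks}}
\begin{proof}[\bf Proof of Lemma~\ref{lem:blocks}]
Fix an outcome in which at least half of the candidates have properties (1)--(4) of Claim~\ref{clm:typical}, and let $\bB$ be the set of those that do. For $b\in\bB$, let $X_b$ consist of all points of $\ell_b$ that lie in no other $\ell_{b'}$ with $y_{b'}=y_b$. Then $q^c/2\le|X_b|\le2q^c$ and $nJ/2\le|\bB|\le nJ$, which gives (B1).

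Let $b\in\bB$ and $x=g_b(o)\in X_b$. Consider the $\F_q$-linear map $\widetilde\Pi_b\to\F_q$ that equals $\varphi_o\circ(g_b^{\otimes k})^{-1}$ on $P_b$ and vanishes on $\widetilde M_{y_b}$. It is nonzero, and hence surjective. By (1), we may regard it as an $\F_2$-linear map $\Pi_b\to\F_q$. Extend it to an $\F_2$-linear map $Z\to\F_q$, and let $K_{b,x}$ be the kernel. Then $K_{b,x}$ has index $q$. By Lemma~\ref{lem:veronese}(iv), it contains $L_x+M_{y_b}$, and
\begin{equation}\label{equ:isolate}
K_{b,x}\cap L_{x'}=\{0\}\qquad\text{for every }x'\in\ell_b\setminus\{x\}.
\end{equation}
Together with (1), the containment gives (B2).

If $X_b$ and $X_{b'}$ share $j\in\{2,3\}$ points, where $b\ne b'$, then $\rho(b,b')\ge j$ by Lemma~\ref{lem:veronese}(i). So (B3) follows from (4). If $\Pi_b$ and $\Pi_{b'}$ share a nonzero vector, then $\rho(b,b')\ge1$ by Claim~\ref{clm:overlap}. So (B4) follows from (4) as well.

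To prove (B5), let $U$ be a $2$-dimensional subspace of $Z$. By (3), at most one point $x\in\bigcup_{b\in\bB}\ell_b$ satisfies $U\subseteq L_x$, and at most one vertex $y\in\{y_b:b\in\bB\}$ satisfies $U\subseteq M_y$. Call them $x_U$ and $y_U$, making an arbitrary choice when there is none. Say that a block $b$ is \emph{special} if $U\subseteq M_{y_b}$, or $U\subseteq L_x$ for some $x\in\ell_b$. Let $\bB_U$ be the set of non-special blocks $b$ with $U\subseteq\Pi_b$. By Claim~\ref{clm:overlap}, any two distinct $b,b'\in\bB_U$ have $\rho(b,b')\ge2$. Hence $|\bB_U|\le1+R/2\le R$.

Finally, suppose that $b\notin\bB_U$, $x\in X_b$ and $U\subseteq\Pi_b\cap K_{b,x}$. Then $b$ is special. If $U\subseteq M_{y_b}$, then $y_b=y_U$. Otherwise $x_U\in\ell_b$ and $U\subseteq L_{x_U}\cap K_{b,x}$, so $x=x_U$ by \eqref{equ:isolate}.
\end{proof}

\section{Proof of Lemma~\ref{lem:roots}}\label{sec:roots}
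Let $\gG$ be as in Lemma~\ref{lem:roots}, with parts $V_1,\dots,V_r$. For each $s$-set $S$, the vertices of a maximal matching in $\CN_\gG(S)$ form a cover of size less than $rt$. Fix such a cover and, following~\cite{MY24}, call its vertices the \emph{roots} of $S$.

\subsection{Pointwise information}
We will need to work on events of fairly small probability, so we use information pointwise instead of taking expectations. All probability spaces are finite and depend on $n$. An event is \emph{negligible} if its probability is at most $n^{-\Omega(1)}$, and \emph{substantial} if its probability is $n^{-o(1)}$. For real random variables $\xi,\eta$, we write ``$\xi\lesssim\eta$ on $E$'' if $E\cap\{\xi>\eta+\delta\}$ is negligible for every fixed $\delta>0$. We omit $E$ when it is the whole space. A bounded number of such inequalities can be added. If $\xi,\eta$ are deterministic and $E$ is substantial, then $\xi\lesssim\eta$ on $E$ implies $\xi\le\eta+o(1)$.

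For random variables $A,B,C$, let $\hh(A\mid B)$ be the random variable that equals $-\log_n\PP(A=a\mid B=b)$ when $(A,B)=(a,b)$, and put
\[
\ii(A;B\mid C)=\hh(A\mid C)-\hh(A\mid B,C).
\]
A constant conditioning variable is omitted. These quantities are always computed from the original distribution, and never from the distribution conditioned on $E$. The function $\ii$ is symmetric in $A$ and $B$, and it satisfies the chain rule $\ii(A;B,B'\mid C)=\ii(A;B\mid C)+\ii(A;B'\mid B,C)$ exactly.

\begin{lem}\label{lem:info}
The following statements hold.
\begin{itemize}
\item[(i)] We have $\ii(A;B\mid C)\gtrsim0$, and $\ii(A;B\mid C)=0$ if $A$ and $B$ are independent given $C$.
\item[(ii)] If, on $E$, the value of $A$ lies in a set of size $O(n^a)$ determined by $B$, then $\hh(A\mid B)\lesssim a$ on $E$.
\item[(iii)] If $z_1,\dots,z_s$ are independent given $(A,C)$, and $B$ is a function of $A$, then
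\[
\ii(z_2,\dots,z_s;B\mid C,z_1)\lesssim\sum_{k=2}^s\ii(z_k;A\mid C).
\]
\end{itemize}
\end{lem}
\begin{proof}
We have $\mathbb E\,n^{-\ii(A;B\mid C)}\le\sum_{a,b,c}\PP(B=b,C=c)\,\PP(A=a\mid C=c)=1$, so Markov's inequality gives the first part of (i). The second part is immediate. In (ii), the probability of $E\cap\{\hh(A\mid B)>a+\delta\}$ is at most $O(n^a)\cdot n^{-a-\delta}$.

By (i) and the chain rule,
\begin{equation}\label{equ:mono}
\ii(A;B\mid C)\lesssim\ii(A;B,B'\mid C)\qquad\text{and}\qquad\ii(A;B\mid B',C)\lesssim\ii(A;B,B'\mid C)
\end{equation}
for all random variables. So in (iii) we may assume that $B=A$. The chain rule then expresses the left side as the sum, over $2\le k\le s$, of $\hh(z_k\mid C,z_1,\dots,z_{k-1})-\hh(z_k\mid A,C)$. By (i), each term is $\lesssim\ii(z_k;A\mid C)$.
\end{proof}

\subsection{Fans and their roots}
Let $e=(v_1,\dots,v_r)$ be a uniformly random edge of $\gG$, and write $v_I=(v_i)_{i\in I}$. The \emph{profile} of $e$ is the list of the numbers $\hh(v_I)\in[0,r]$ for $I\subseteq[r]$, each rounded down to a multiple of $1/\log n$. The number $P$ of profiles is $n^{o(1)}$.

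The \emph{$i$-fan} of $e$ is obtained by setting $z_1=v_i$ and choosing $z_2,\dots,z_s$ independently and uniformly among the vertices of $V_i$ that complete $v_{[r]\setminus\{i\}}$ to an edge. Each of its $s$ edges is uniformly distributed in $\gG$, and its distribution is invariant under permuting $z_1,\dots,z_s$. The probability that two of these vertices coincide is at most $\nu:=s^2n^{r-1}/|\gG|\le s^2n^{\alpha-1}$.

If $z_1,\dots,z_s$ are distinct, then some $v_j$ with $j\ne i$ is a root of $\{z_1,\dots,z_s\}$. Call the least such $j$ the \emph{target} of the fan. For a fan with target $j$, define the \emph{score} of $k\in[s]$ to be the value of
\[
\sigma_k=\ii\big(z_k;v_{[r]\setminus\{i,j\}}\mid v_j,(z_l)_{l\ne k}\big).
\]
Permuting the vertices $z_k$ preserves the target and permutes the scores. Call the fan \emph{proper} if its $s$ edges are distinct, they all have the same profile, and $\sigma_1=\min_k\sigma_k$.

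Let $\omega$ consist of $e$ together with an $i$-fan for every $i\in[r]$, the fans being independent given $e$.

\begin{Claim}\label{clm:proper}
The event that all $r$ fans of $\omega$ are proper is substantial.
\end{Claim}
\begin{proof}
Put $\tau=(2rP)^{1-s}/(2s)$. Fix $i$ and a profile. Let $B$ be the set of edges with this profile whose $i$-fan is proper with conditional probability less than $\tau$, and let $\beta=\PP(e\in B)$. By Jensen's inequality, all $s$ edges of the $i$-fan lie in $B$ with probability at least $\beta^s$. By symmetry,
\[
\frac{\beta^s-\nu}{s}\le\PP(e\in B\text{ and the $i$-fan is proper})\le\tau\beta.
\]
If $\beta\ge1/(2rP)$, this gives $\beta^s/2\le\nu$, which is impossible for large $n$. So with probability at least $1/2$, the edge $e$ avoids all $rP$ sets $B$. The event in the claim therefore has probability at least $\tau^r/2=n^{-o(1)}$.
\end{proof}

By the pigeonhole principle, there exist a profile $H=(H(I))_{I\subseteq[r]}$ and a map $f$ without fixed points for which the following event $G$ is substantial: all fans of $\omega$ are proper, $e$ has profile $H$, and the $i$-fan has target $f(i)$ for every $i$. Define $D(I)=|I|-H(I)$ and
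\[
\lambda_i=(s-1)\big(H(\{i\})+H([r]\setminus\{i\})-H([r])\big)-\big(H(\{i,f(i)\})-H(\{i\})\big).
\]
For $I\subseteq J$, Lemma~\ref{lem:info}(ii) gives $H(J)-H(I)\le|J\setminus I|+o(1)$. Also $D(\emptyset)=0$ and $D([r])\le\alpha+o(1)$. This proves (D1). The upper bound in (D2) follows from (D1) and the identity
\[
\lambda_i=(s-1)\big(D([r])-D([r]\setminus\{i\})\big)-1+D(\{i,f(i)\})-sD(\{i\}).
\]
The lower bound in (D2) follows from Lemma~\ref{lem:info}(i) and the next claim.

\begin{Claim}\label{clm:fan}
Let $i\in[r]$. Write $z=v_i$, $y=v_{f(i)}$ and $u=v_{[r]\setminus\{i,f(i)\}}$, and let $\bz=(z_2,\dots,z_s)$ be the additional vertices of the $i$-fan. Then, on $G$,
\[
\ii(\bz;u\mid y,z)\lesssim\lambda_i\qquad\text{and}\qquad\ii(z;u\mid y,\bz)\lesssim\frac{\lambda_i}{s-1}.
\]
\end{Claim}
\begin{proof}
On $G$, the vertex $y$ is a root of $\{z_1,\dots,z_s\}$, so $\hh(y\mid z,\bz)\lesssim0$ by Lemma~\ref{lem:info}(ii). By the chain rule and Lemma~\ref{lem:info}(iii),
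\[
\ii(\bz;u\mid y,z)=\ii(\bz;y,u\mid z)-\hh(y\mid z)+\hh(y\mid z,\bz)\lesssim\sum_{k=2}^s\ii(z_k;y,u)-\hh(y\mid z).
\]
All edges of the fan have profile $H$ on $G$, so the right side equals $\lambda_i+o(1)$. This is the first inequality. Next, since $z_1,\dots,z_s$ are independent given $(y,u)$, for $k\ge2$ we have
\[
\sigma_k=\hh(z_k\mid y,(z_l)_{l\ne k})-\hh(z_k\mid y,u)\lesssim\hh(z_k\mid y,(z_l)_{l<k})-\hh(z_k\mid y,u)=\ii(z_k;u\mid y,(z_l)_{l<k}).
\]
Summing over $k\ge2$ and using $\sigma_1\le\sigma_k$, we get $(s-1)\sigma_1\lesssim\ii(\bz;u\mid y,z)\lesssim\lambda_i$ on $G$.
\end{proof}

\subsection{Completion of the proof}
It remains to prove (D3). Let $j=f(i)$ with $f(j)\ne i$. Write $z=v_i$, $y=v_j$ and $u=v_{[r]\setminus\{i,j\}}$. Let $\bz$ and $\by$ be the tuples of additional vertices of the $i$-fan and the $j$-fan, and put $w=(u,\by)$. By construction,
\begin{equation}\label{equ:indep}
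\by\text{ is independent of }y\text{ given }(u,z),\qquad\bz\text{ is independent of }(z,\by)\text{ given }(u,y).
\end{equation}
Let $\omega'$ be a copy of $\omega$ that has the same value of $(y,z,\bz)$ and is independent of $\omega$ given this value. Denote its edge by $(y,z,u')$. Let $G_2$ be the event that both $\omega$ and $\omega'$ lie in $G$. By Jensen's inequality, $\PP(G_2)\ge\PP(G)^2$.

The next claim says that, once $w$ is known, $z$ reveals little about $y$ or $u'$.

\begin{Claim}\label{clm:path}
On $G_2$, the following hold, where $v'$ is any coordinate of $u'$.
\begin{itemize}
\item[(1)] $\ii(z;y\mid w)\lesssim\lambda_j/(s-1)$ and $\ii(z;u'\mid w,y)\lesssim\lambda_i/(s-1)$.
\item[(2)] $\hh(y\mid w,z)\gtrsim1-\alpha$ and $\hh(z\mid w,y)\gtrsim1-\alpha-\lambda_j$.
\item[(3)] $\hh(v'\mid w,y,z)\gtrsim1-\alpha+D(\{i,j\})-\lambda_i$.
\end{itemize}
\end{Claim}
\begin{proof}
Since $f(j)\ne i$, the vertex $v_{f(j)}$ is a coordinate of $u$. Apply Claim~\ref{clm:fan} to the $j$-fan, and use \eqref{equ:mono} to move the other coordinates of $u$ into the conditioning. This gives
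\begin{equation}\label{equ:jfan}
\ii(\by;z\mid u,y)\lesssim\lambda_j\qquad\text{and}\qquad\ii(y;z\mid u,\by)\lesssim\frac{\lambda_j}{s-1}.
\end{equation}
The second of these is the first part of (1). By \eqref{equ:indep}, we have $\ii(z;\bz\mid w,y)=0$. Moreover, $u'$ is independent of $w$ given $(y,z,\bz)$. Hence
\begin{align*}
\ii(z;u'\mid w,y)&\lesssim\ii(z;u',\bz\mid w,y)=\ii(z;u'\mid w,y,\bz)\\
&=\hh(u'\mid w,y,\bz)-\hh(u'\mid y,z,\bz)\lesssim\ii(z;u'\mid y,\bz).
\end{align*}
Claim~\ref{clm:fan}, applied to the $i$-fan of $\omega'$, now completes the proof of (1).

By (D1), both $\hh(y\mid u,z)$ and $\hh(z\mid u,y)$ are at least $1-\alpha-o(1)$ on $G$. By \eqref{equ:indep}, we have $\hh(y\mid w,z)=\hh(y\mid u,z)$. Also $\hh(z\mid w,y)=\hh(z\mid u,y)-\ii(\by;z\mid u,y)$. Together with \eqref{equ:jfan}, this gives (2). Finally,
\[
\hh(v'\mid w,y,z)\gtrsim\hh(v'\mid w,y,z,\bz)=\hh(v'\mid y,z,\bz)\gtrsim\hh(v'\mid y,z)-\ii(\bz;u'\mid y,z).
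\]
As $\omega'\in G$, we have $\hh(v'\mid y,z)\ge1-\alpha+D(\{i,j\})-o(1)$ by (D1), and $\ii(\bz;u'\mid y,z)\lesssim\lambda_i$ by Claim~\ref{clm:fan}. This gives (3).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:roots}]
Properties (D1) and (D2) were established above. Suppose that (D3) fails. Then, along a subsequence and for some fixed $\delta>0$,
\begin{equation}\label{equ:fail}
1-\alpha-\lambda_i-\lambda_j\ge\delta\qquad\text{and}\qquad1-\alpha+D(\{i,j\})-2\lambda_i\ge\delta.
\end{equation}
Take $s$ copies of the pair $(\omega,\omega')$ that have the same value of $(w,y,u')$ and are independent given this value. Let $\zeta_1,\dots,\zeta_s$ be their vertices $z$, and let $G_3$ be the event that all $s$ copies lie in $G_2$. By Jensen's inequality, $\PP(G_3)\ge\PP(G_2)^s$, so $G_3$ is substantial. Each $(y,\zeta_k,u')$ is an edge of $\gG$, and on $G_3$ Claim~\ref{clm:path} holds with any $\zeta_k$ in place of $z$.

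We first check that the vertices $\zeta_k$ are distinct. On $G_3$, Claim~\ref{clm:path}, (D2) and \eqref{equ:fail} give
\[
\hh(\zeta_k\mid w,y,u')=\hh(\zeta_k\mid w,y)-\ii(\zeta_k;u'\mid w,y)\gtrsim1-\alpha-\lambda_j-\frac{\lambda_i}{s-1}\gtrsim\delta.
\]
For $l\ne k$, the probability that $\zeta_l=\zeta_k$, given $(w,y,u',\zeta_k)$, equals $n^{-\hh(\zeta_k\mid w,y,u')}$. Hence the part of $G_3$ on which two of these vertices coincide is negligible.

On the rest of $G_3$, the tuple $(y,u')$ belongs to $\CN_\gG(\{\zeta_1,\dots,\zeta_s\})$, so one of its coordinates is a root of this $s$-set. Therefore some fixed coordinate is a root on a substantial event $G_4\subseteq G_3$. If this coordinate is $y$, then Lemma~\ref{lem:info}(ii), (iii) and Claim~\ref{clm:path} show that, on $G_4$,
\[
0\gtrsim\hh(y\mid w,\zeta_1,\dots,\zeta_s)\gtrsim\hh(y\mid w,\zeta_1)-\sum_{k=2}^s\ii(\zeta_k;y,u'\mid w)\gtrsim1-\alpha-\lambda_j-\lambda_i.
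\]
If it is a coordinate $v'$ of $u'$, then we condition on $y$ as well and obtain, on $G_4$,
\[
0\gtrsim\hh(v'\mid w,y,\zeta_1,\dots,\zeta_s)\gtrsim\hh(v'\mid w,y,\zeta_1)-\sum_{k=2}^s\ii(\zeta_k;u'\mid w,y)\gtrsim1-\alpha+D(\{i,j\})-2\lambda_i.
\]
Since $G_4$ is substantial, either conclusion contradicts \eqref{equ:fail}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Our results leave two natural questions open.

The first is whether Conjecture~\ref{conj:MV} also fails for even $s\ge4$. Our construction does not decide this. When $s$ is even, an $s$-set in $Z$ can be a union of $s/2$ pairs with the same difference. The estimate for blocks of the second kind in Claim~\ref{clm:Z} then involves $nRp^{s/2}$, which is no longer small. Since the conjecture is true for $s=2$, it would be interesting to know whether the parity of $s$ really affects the answer.

The second is the value of the exponent for odd $r$ and large $t$, which we have not determined. For $t>(s-1)!$, the bound \eqref{equ:known} cannot hold with $\epsilon>1/s$. For $r=3$ this follows from~\cite{MV04}. For odd $r\ge5$, take the $(r-1)$-partite $(r-1)$-graph of~\cite{BGJS23}, which has density $\Omega(n^{-1/(s-1)})$. Join a new part to its first part by a randomly labeled $K_{s,t}$-free graph of density $\Omega(n^{-1/s})$ from~\cite{ARS99}, and extend each edge by each neighbor of its first vertex. The result is $K_{s,t}^{(r)}$-free and has expected density $\Omega(n^{-1/(s-1)-1/s})$. Thus, as $s\to\infty$, the exponent lies between $r-(2+o(1))/s$ and $r-(3/2+o(1))/s$. The gain in Theorem~\ref{thm:lower} is exponentially small in $s$, so the constant $2$ may still be asymptotically correct.

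\begin{thebibliography}{99}
\bibitem{Er77} P. Erd\H{o}s, Problems and results in combinatorial analysis, \emph{Congr. Numer.} 19 (1977), 3--12.

\bibitem{KRS96} J. Koll\'ar, L. R\'onyai and T. Szab\'o, Norm-graphs and bipartite Tur\'an numbers, \emph{Combinatorica} 16 (1996), 399--406.

\bibitem{ARS99} N. Alon, L. R\'onyai and T. Szab\'o, Norm-graphs: variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.

\bibitem{Fu84} Z. F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, \emph{Combinatorica} 4 (1984), 161--168.

\bibitem{MV04} D. Mubayi and J. Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 106 (2004), 237--253.

\bibitem{PV09} O. Pikhurko and J. Verstra\"ete, The maximum size of hypergraphs without generalized 4-cycles, \emph{J. Combin. Theory Ser. A} 116 (2009), 637--649.

\bibitem{HMY26} H. Huang, J. Ma and T. Yang, Extremal hypergraphs without generalized 4-cycles, arXiv:2609.37744.

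\bibitem{Zh26} L. Zhang, Extremal 3-uniform hypergraphs without generalized 4-cycles, arXiv:2610.34038.

\bibitem{EJM20} B. Ergemlidze, T. Jiang and A. Methuku, New bounds for a hypergraph bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 176 (2020), 105299.

\bibitem{XZG21} Z. Xu, T. Zhang and G. Ge, Some extremal results on hypergraph Tur\'an problems, arXiv:1905.01685.

\bibitem{BGJS23} D. Brada\v{c}, L. Gishboliner, O. Janzer and B. Sudakov, Asymptotics of the hypergraph bipartite Tur\'an problem, \emph{Combinatorica} 43 (2023), 429--446.

\bibitem{MY24} J. Ma and T. Yang, A hypergraph bipartite Tur\'an problem with odd uniformity, arXiv:2403.04318.

\bibitem{CPZ21} D. Conlon, C. Pohoata and D. Zakharov, Random multilinear maps and the Erd\H{o}s box problem, \emph{Discrete Anal.} (2021), Paper No. 17.

\bibitem{ZY98} Z. Zhang and R. W. Yeung, On characterization of entropy function via information inequalities, \emph{IEEE Trans. Inform. Theory} 44 (1998), 1440--1452.

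\bibitem{DGY11} Z. Dvir, P. Gopalan and S. Yekhanin, Matching vector codes, \emph{SIAM J. Comput.} 40 (2011), 1154--1178.
\end{thebibliography}

\end{document}
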